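# One-vertex rigidity for the Bonnet–Myers inequality in Ollivier curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a graph of positive Ollivier curvature, the mean distance from each vertex obeys a Bonnet–Myers bound. We prove that if equality holds at a single vertex having no neighbour of larger degree, then the graph is regular and is a Cartesian product of Johnson graphs, cocktail party graphs, halved cubes, Schläfli graphs and Gosset graphs. For the non-normalized curvature, this classifies the graphs of maximal diameter with no additional hypothesis. For the Lin–Lu–Yau curvature, it replaces regularity and self-centeredness by a degree condition at one pole. That condition cannot be dropped in any even diameter.

## 1. Introduction

### Setting

Let $G=(V,E)$ be a finite connected simple graph with at least two vertices. Fix $\alpha\in[0,1]$ and put
$$\Delta g(x)=\deg(x)^{-\alpha}\sum_{y\sim x}\bigl(g(y)-g(x)\bigr),\qquad \operatorname{Deg}(x)=\deg(x)^{1-\alpha}.$$
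Following Münch and Wojciechowski [MW], the Ollivier curvature of an edge is
$$\kappa(x,y)=\inf\{\Delta g(x)-\Delta g(y):\ g\text{ is 1-Lipschitz},\ g(y)-g(x)=1\}.$$
For $\alpha=1$ this is the Lin–Lu–Yau curvature [LLY], by [MW, Theorem 2.1]. For $\alpha=0$ it is the non-normalized curvature. On a regular graph these curvatures differ only by a constant factor. Throughout, we assume $K:=\min_{x\sim y}\kappa(x,y)>0$.

Summing along a geodesic gives
$$\Delta g(x)-\Delta g(z)\ge K\,d(x,z)\quad\text{if $g$ is 1-Lipschitz and }g(z)-g(x)=d(x,z).\tag{1}$$
In particular, every vertex $o$ satisfies the Laplacian comparison of [MW]:
$$\Delta d(o,\cdot)\le \operatorname{Deg}(o)-K\,d(o,\cdot).\tag{2}$$
Let $\bar d(o)$ be the average of $d(o,x)$ over $x\in V$ with weights $\deg(x)^\alpha$. Every function $\Delta g$ has average zero, so (2) gives Ollivier's average Bonnet–Myers bound [O]:
$$K\,\bar d(o)\le \operatorname{Deg}(o).\tag{3}$$
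Call $o$ **sharp** if (3) is an equality, or equivalently if (2) is an equality everywhere. By the triangle inequality,
$$K\,d(x,y)\le K\bar d(x)+K\bar d(y)\le\operatorname{Deg}(x)+\operatorname{Deg}(y).\tag{4}$$
This implies the Bonnet–Myers inequality
$$K\operatorname{diam}G\le 2\max\operatorname{Deg}.\tag{5}$$
A **pole** is a vertex at distance $\operatorname{diam}G$ from some vertex. A **peak** is a vertex with no neighbour of larger degree.

Let $\mathcal M$ be the class of Cartesian products of graphs from the following table in which all factors have the same value of $h$.

| graph | root system | degree | diameter | $h$ |
|---|---|---|---|---|
| Johnson graph $J(n,k)$, $1\le k\le n/2$ | $A_{n-1}$ | $k(n-k)$ | $k$ | $n$ |
| cocktail party graph $CP(n)$, $n\ge4$ | $D_n$ | $2n-2$ | $2$ | $2n-2$ |
| halved $n$-cube, $n\ge5$ | $D_n$ | $n(n-1)/2$ | $\lfloor n/2\rfloor$ | $2n-2$ |
| Schläfli graph | $E_6$ | $16$ | $2$ | $12$ |
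| Gosset graph | $E_7$ | $27$ | $3$ | $18$ |

Let $\mathcal L\subset\mathcal M$ consist of the products whose factors are among $J(2k,k)$, $CP(n)$, halved cubes of even dimension and the Gosset graph. Note that $J(2,1)=K_2$ and $J(4,2)=CP(3)$.

### Previous results

- Cushing, Kamtue, Koolen, Liu, Münch and Peyerimhoff [C+] proved that $\mathcal L$ is the class of *regular, self-centered* graphs with equality in (5). Self-centered means that every vertex is a pole.
- Kamtue [K] removed self-centeredness in diameter 3. The recent preprint [KL] removes it for all *regular* graphs. I know that preprint only through its announced result, and make no use of it.
- For $\alpha=0$, Münch [M] proved that $|V|^{-2}\sum_{x,y}d(x,y)=\max\deg/K$ if and only if $G\in\mathcal M$. This equality says that $G$ is regular and *every* vertex is sharp.
- For $\alpha=1$, irregular graphs can attain (5). Cushing and Stone [CS] showed that the extremal graphs of diameter 2 are complete graphs minus a matching. They also found irregular examples of diameters 3, 4 and 6, and checked that their antitree construction fails for even diameters from 8 to 10000. Li and Lu [LL] proved a structure theorem in diameter 3. They also showed that a triangle-free extremal graph with a pole of degree greater than $\frac23\operatorname{diam}G$ is a hypercube.

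### New results

**Theorem A.** For each $\alpha\in[0,1]$, the following are equivalent.

(i) Some peak of $G$ is sharp.

(ii) $G$ is regular and every vertex is sharp.

(iii) $G\in\mathcal M$.

The new implication is (i)⇒(ii); the equivalence of (ii) and (iii) is Münch's theorem. By (4), equality in (5) makes every pole sharp. Theorem A therefore contains the classifications of [C+], [KL] and [M], while assuming neither regularity nor anything about the diameter.

**Theorem B.**

(a) Let $0\le\alpha<1$. An arbitrary graph attains equality in (5) if and only if it belongs to $\mathcal L$.

(b) Let $\alpha=1$. A graph belongs to $\mathcal L$ if and only if $K\operatorname{diam}G=2$ and some pole is a peak.

Thus, in an irregular extremal graph for the Lin–Lu–Yau curvature, every pole has a neighbour of larger degree.

The peak condition allows no exceptional neighbour. For example, $K_{2n+1}$ minus $n$ disjoint edges is extremal for $\alpha=1$ by [CS], and each of its poles has just one neighbour of larger degree. Nor does the condition become redundant in large diameter.

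**Theorem C.** Let $\alpha=1$. For every even $L\ge4$ there are infinitely many irregular graphs of diameter $L$ with $K=2/L$.

I do not classify the irregular extremal graphs for $\alpha=1$.

The proof of Theorem A uses the distances to the neighbours of the sharp peak as coordinates. We show, sphere by sphere, that these coordinates are additive along geodesics from the peak. This forces the neighbours to be sharp as well.

## 2. Inequalities from test functions

In Sections 2 and 3, $o$ is a sharp peak of degree $D$, and $f=d(o,\cdot)$. Multiply $\Delta$ and $K$ by $D^\alpha$. Then
$$\Delta g(x)=q(x)\sum_{y\sim x}(g(y)-g(x)),\qquad q(x)=(D/\deg x)^\alpha,\qquad \Delta f=D-Kf,$$
and (1) and (2) hold with $\operatorname{Deg}(x)=q(x)\deg x$. Since $0\le\alpha\le1$, we have:

- if $\deg x\le D$, then $q(x)\ge1$ and $\operatorname{Deg}(x)\le D$;
- if $q(x)<1$, then $\operatorname{Deg}(x)\ge D$.

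Call $f(x)$ the *level* of $x$, and put $S_k=\{f=k\}$ and $B_k=\{f\le k\}$. Write $x\to y$ if $x\sim y$ and $f(y)=f(x)+1$. Such an edge is *radial*, $x$ is a *lower* neighbour of $y$, and $y$ is an *upper* neighbour of $x$. All other edges are *horizontal*.

Write $N(x)$ and $N[x]$ for the open and closed neighbourhoods. For an edge $xy$, put
$$t(x,y)=|N(x)\cap N(y)|,\qquad A_{xy}=N(x)\setminus N[y].$$
Call the edge **tight** if $q(x)=q(y)=1$ and $t(x,y)=K-2$.

The first lemma is a weighted form of [C+, Proposition 2.7].

**Lemma 1.** For every edge $xy$ and every $X\subseteq A_{xy}$,
$$K\le q(x)(1-|X|)+q(y)\bigl(1+t(x,y)+|N(X)\cap A_{yx}|\bigr).\tag{6}$$
In particular, $t(x,y)\ge K-2$ if $q(x)=q(y)=1$.

If $xy$ is tight, then $G$ contains a perfect matching $T:A_{xy}\to A_{yx}$, so $\deg x=\deg y$. If also $x\to y$, then $u\to Tu$ for all $u\in A_{xy}$.

*Proof.* Let $Y=\{y\}\cup(A_{yx}\setminus N(X))$. No edge joins $X$ to $Y$, so $g=1_Y-1_X$ is 1-Lipschitz. The inequality $K\le\Delta g(x)-\Delta g(y)$ is (6).

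For a tight edge, (6) is Hall's condition. It holds in both directions, so $T$ exists. If also $x\to y$, then
$$K=\Delta f(x)-\Delta f(y)=2+t(x,y)+\sum_{u\in A_{xy}}\bigl(1+f(u)-f(Tu)\bigr).$$
The summands are nonnegative, so they all vanish. ∎

Call the neighbours of $o$ **atoms**.

**Lemma 2.** For every atom $a$, the edge $oa$ is tight.

*Proof.* Put $t=t(o,a)$. Since $o$ is a peak, $q(a)\ge1$ and $\operatorname{Deg}(a)\le D$. Hence
$$K=D-\Delta f(a)=D-q(a)(\deg a-t-2)\ge q(a)(t+2).$$
Inequality (6) with $(x,y)=(a,o)$ and $X=\emptyset$ gives $K\le q(a)+1+t$. Together these force $q(a)=1$ and $K=t+2$. ∎

For each atom $a$, define
$$\varphi_a(x)=1+f(x)-d(a,x)\in\{0,1,2\},$$
and let $\varphi(x)=(\varphi_a(x))_a$. Let $W_a$, $M_a$, $U_a$ be the sets on which $\varphi_a$ equals $0$, $1$, $2$ respectively. We use the following consequences of the definition without further comment.

- If $x\to y$, then $\varphi(x)\le\varphi(y)$ coordinatewise.
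- Along a horizontal edge, each $\varphi_a$ changes by at most 1. Hence an edge $xy$ with $x\in W_a$ and $y\in U_a$ satisfies $x\to y$.
- Every vertex of $U_a\setminus\{a\}$ has a lower neighbour in $U_a$.

For atoms $a,b$, put $\langle a,b\rangle=\varphi_a(b)=2-d(a,b)$. Write $a\perp b$ if this number is $0$. By Lemma 2, $\sum_b\langle a,b\rangle=K$.

The test functions in parts (a) and (b) of the next lemma are taken from [M].

**Lemma 3.** Let $a$ be an atom.

(a) If $z\in U_a$, then $q(z)\,|N(z)\cap W_a|\le1$.

(b) If $z\in U_a$, then $q(z)\,|N(z)\setminus U_a|\le K-1$.

(c) Two distinct nonadjacent lower neighbours $y,y'$ of any vertex $z$ have a common lower neighbour.

*Proof.* Suppose that $f+u$ is 1-Lipschitz, $f(z)-f(x)=d(x,z)$ and $u(x)=u(z)$. Then (1) and $\Delta f=D-Kf$ give $\Delta u(z)\le\Delta u(x)$.

For (a), take $x=a$ and $u=1_{W_a}$. Here $f+u=\max(f,d(a,\cdot))$ and $\Delta u(a)=1$.

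For (b), take $x=a$ and $u=-1_{U_a}$. Here $f+u=\min(f,d(a,\cdot))$ and $\Delta u(a)=K-1$.

For (c), take $x=y$ and $u=1_I$, where $I$ is the set of vertices on geodesics from $o$ to $y'$. The set $I$ is closed under passing to lower neighbours, so $f+u$ is 1-Lipschitz. Thus $\Delta u(y)\ge\Delta u(z)>0$, and $y$ has a neighbour in $I$. This neighbour is not $y'$, so it is a lower neighbour of both $y$ and $y'$. ∎

## 3. Sharpness propagates

**Proposition 4.** The following statements hold for every $k\ge1$.

**(P1)** $q=1$ on $B_k$.

**(P2)** If $x\in B_{k-1}$ and $\varphi_a(x)=0$, then $x$ has exactly one neighbour in $U_a$, denoted $x+a$. Every upper neighbour of $x$ has this form, and
$$\varphi(x+a)=\varphi(x)+\varphi(a).$$

**(P3)** If $x\in B_{k-1}$ and $\varphi_a(x)=\varphi_b(x)=0$, then $x+a\sim x+b$ if and only if $a\sim b$.

**(P4)** The ends of a horizontal edge in $B_k$ have a common lower neighbour.

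*Proof.* For $k=1$ this follows from Lemma 2, with $o+a=a$. Assume (P1)–(P4) for $k$. We prove them for $k+1$.

**Step 1. Radial edges in $B_k$.**

Inequality (2) centred at an atom $a$ says that $\Delta\varphi_a\ge K(1-\varphi_a)$. By (P2), $\sum_a\varphi_a=Kf$ on $B_k$. So at a vertex of $B_{k-1}$, both sides of this inequality sum over $a$ to $K(D-Kf)$. Therefore
$$\Delta\varphi_a=K(1-\varphi_a)\quad\text{on }B_{k-1},\text{ for every atom }a.\tag{7}$$

Let $x\in B_{k-1}$ and $y=x+a$. A common neighbour of $x$ and $y$ lies outside $U_a$ by (P2), and outside $W_a$ by Lemma 3(a). There are at least $K-2$ common neighbours by Lemma 1. By (7), $x$ has exactly $K-2$ neighbours in $M_a$. By Lemma 3(b), $y$ has at most $K-1$ neighbours outside $U_a$. Hence $xy$ is tight, and
$$N(x)\cap N(y)=N(x)\cap M_a=N(y)\cap M_a,\qquad A_{xy}\subseteq W_a,\qquad A_{yx}\subseteq U_a.\tag{8}$$

Fix a matching $T_{xy}$ as in Lemma 1. If $y\in S_k$, then (P2) and (P3) give
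$$A_{xy}\cap S_k=\{x+b:\varphi_b(y)=0\}.\tag{9}$$
Since $T_{xy}$ raises levels by one, it maps this set bijectively onto the set of upper neighbours of $y$.

**Step 2. Comparing two squares.**

*Suppose that $y=x_1+a_1=x_2+a_2\in S_k$ with $a_1\ne a_2$, and that $y\to z$. Suppose that $b_1\neq b_2$ are atoms with $\varphi_{b_i}(y)=0$ and $y_i:=x_i+b_i\sim z$. Then $a_1\sim a_2$, and some $w\in S_k$ is adjacent to $y,x_1,x_2,y_1$ but not to $y_2$.*

By (P2), $a_i\perp b_j$ and $\varphi_{b_j}(x_i)=0$ for all $i,j$. The vertices $y_1,y_2$ are distinct, since their $b_1$-coordinates differ. By Lemma 3(c) or (P4), they have a common lower neighbour $p$. Write $y_1=p+c$ and $y_2=p+c'$.

Extend $\langle\cdot,\cdot\rangle$ bilinearly to formal combinations of atoms, and consider the formal combinations
$$\xi=(b_1-b_2)+(a_2-a_1),\qquad \xi'=c-c'.$$
For each atom $e$, both $\langle e,\xi\rangle$ and $\langle e,\xi'\rangle$ equal $\varphi_e(y_1)-\varphi_e(y_2)$. Hence $\langle\xi,\xi\rangle=\langle\xi,\xi'\rangle=\langle\xi',\xi'\rangle$, that is,
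$$8-2\langle b_1,b_2\rangle-2\langle a_1,a_2\rangle=4-2\langle c,c'\rangle.$$
The left side is at least 4 and the right side is at most 4. Thus $b_1\sim b_2$, $a_1\sim a_2$ and $c\perp c'$. It follows that
$$2=\varphi_c(y_1)-\varphi_c(y_2)=\langle c,b_1-b_2\rangle+\langle c,a_2-a_1\rangle.$$
Each term on the right is at most 1, so both equal 1. Since $b_1\perp a_2$, the atom $c$ is neither $b_1$ nor $a_2$. Therefore
$$c\sim b_1,\qquad c\sim a_2,\qquad c\perp b_2,\qquad c\perp a_1.$$

Also $\varphi_c(x_2)\le\varphi_c(y_2)=0$, so $w=x_2+c$ is defined. By (P3), $w\sim y$ and $w\not\sim y_2$. We have $\varphi_{a_1}(w)=\varphi_{a_1}(x_2)=2-\langle a_1,a_2\rangle=1$, so (8) for the edge $x_1y$ gives $w\sim x_1$. Finally $\varphi_{b_1}(w)=1$, so (8) for the edge $x_1y_1$ gives $w\sim y_1$.

**Step 3. Uniqueness of the matching.**

*If $x\to y$ in $B_k$, then the only edges between $A_{xy}$ and $A_{yx}$ are those of $T_{xy}$.*

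Write $y=x+a$. We must show that each $z\in A_{yx}$ has at most one neighbour in $A_{xy}$. For $z\in B_k$ this follows from (8), (P1) and Lemma 3(a). So let $y\in S_k$ and $z\in S_{k+1}$.

*Case $k\ge2$.* Write $x=p+a'$. Then $a'\perp a$ and $p\in A_{xy}$. By (8), $x':=T_{xy}p$ equals $p+a$. Hence $\varphi_{a'}(x')=0$ and $y=x'+a'$. By Step 1, there is an atom $b'$ with $\varphi_{b'}(y)=0$ and $x'+b'\sim z$. Since $a\perp a'$, Step 2 shows that $x+b'$ is the only possible neighbour of $z$ in the set (9).

*Case $k=1$.* Here $x=o$ and $y=a$. Let $H$ be the bipartite graph of all edges between $A_{oa}$ and $A_{ao}$. Take an edge $bz$ of $H$, where $b$ is an atom. Put $n=\deg_H b$ and $r=\deg_H z$. We claim that
$$n\ge2r-1.\tag{10}$$
Lemma 3(a) gives $q(z)r\le1$, which proves (10) if $q(z)\ge1$.

Suppose that $q(z)<1$, so that $\operatorname{Deg}(z)\ge D$. Let $z$ have $d^-$ lower and $d^0$ horizontal neighbours. Then
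$$q(z)(2d^-+d^0)=\operatorname{Deg}(z)-\Delta f(z)\ge2K.$$
Each of $U_a,U_b$ contains exactly one lower neighbour of $z$. At most $n-1$ horizontal neighbours of $z$ lie in $U_a\cap U_b$. Adding the inequalities of Lemma 3(b) for $a$ and $b$ gives
$$2K-2\ge q(z)\bigl(2(d^--1)+d^0-(n-1)\bigr)\ge 2K-q(z)(n+1).$$
Thus $n+1\ge2/q(z)\ge2r$, proving (10).

Now sum (10) over the edges of the perfect matching $T_{oa}$. We get $|E(H)|\ge2|E(H)|-|A_{oa}|$, so $H$ has no further edges.

**Step 4. Triangles.**

*Let $x\to y\in S_k$, and let $w\in S_k$ be adjacent to $x$ and $y$. For every $u\in A_{xy}$, we have $w\sim u$ if and only if $w\sim T_{xy}u$.*

Write $y=x+a$, so that $w\in M_a$. Suppose that $w\sim v:=T_{xy}u$.

- If $u\in B_{k-1}$, then $v=u+a$, and (8) for the edge $uv$ gives $w\sim u$.
- If $u\in S_k$ and $w\not\sim u$, then $v\in A_{ux}$ has two neighbours $y,w$ in $A_{xu}$. This contradicts Step 3.

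Thus $T_{xy}^{-1}$ maps $N(w)\cap A_{yx}$ into $N(w)\cap A_{xy}$. Since $xw$ is tight,
$$|N(w)\cap A_{yx}|-|N(w)\cap A_{xy}|=t(w,y)-t(w,x)\ge0.$$
So this map is also onto.

**Step 5. Labelling the edges from $S_k$ to $S_{k+1}$.**

Let $y\in S_k$ and $y\to z$. For each lower neighbour $x$ of $y$, write $T_{xy}^{-1}z=x+b(x)$, where $\varphi_{b(x)}(y)=0$.

Suppose that $b(x_1)\ne b(x_2)$, and write $y=x_i+a_i$. Lemma 3(a) gives $a_1\ne a_2$, so Step 2 supplies a vertex $w$. Step 4 applied to $x_1$ gives $w\sim z$, while Step 4 applied to $x_2$ gives $w\not\sim z$. This contradiction shows that $b=b(x)$ is independent of $x$. Since $x+b\to z$, we have $z\in U_b$.

Conversely, suppose that $\varphi_c(y)=0$ and $z\in U_c$. Then $z$ has a lower neighbour $y'\in U_c$, and $y'\notin N[y]$. By Lemma 3(c), $y$ and $y'$ have a common lower neighbour $x$. Then $y'=x+c\in A_{xy}$, so $c=b$ by Step 3.

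Consequently, whenever $y\in S_k$ and $\varphi_b(y)=0$, the vertex $y$ has exactly one neighbour in $U_b$, namely
$$y+b:=T_{xy}(x+b)\qquad\text{for any lower neighbour $x$ of }y.\tag{11}$$
Every upper neighbour of $y$ has this form for exactly one $b$.

Let $w$ be a horizontal neighbour of $y$. By (P4) we may choose $x$ adjacent to $w$. Step 4 and (8) for the edge from $x$ to $x+b$ then give
$$\varphi_b(w)=\begin{cases}1&\text{if }w\sim y+b,\\0&\text{otherwise.}\end{cases}\tag{12}$$

**Step 6. The new edges are tight.**

Let $y\in S_k$, $z=y+b$ and $t=t(y,z)$. By Step 5, no common neighbour of $y$ and $z$ lies in $U_b$. Lemma 3 therefore gives
$$q(z)\le1,\qquad q(z)(1+t)\le K-1.$$
Let $X\neq\emptyset$ be the set of lower neighbours of $y$. By Step 3, each $x\in X$ has only one neighbour in $A_{zy}$, namely $x+b$. So (6) for the edge $yz$ gives
$$K\le1-|X|+(K-1)+q(z)|X|.$$
Hence $q(z)=1$, which proves (P1) for $k+1$.

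Now $t\le K-2$, so $yz$ is tight. By Lemma 3(b), $A_{zy}\subseteq U_b$. All radial edges in $B_{k+1}$ are now known to be tight, so all vertices of $B_{k+1}$ have degree $D$.

A vertex $v\in A_{zy}\cap S_{k+1}$ is matched to some $w\in A_{yz}\cap S_k$, and $\varphi_b(w)=0$ by (12). Thus
$$\text{each }v\in A_{zy}\cap S_{k+1}\text{ equals }w+b\text{ for a horizontal neighbour $w$ of }y.\tag{13}$$

**Step 7. Properties (P3) and (P4).**

Let $y=x+a\in S_k$, $z=y+b$ and $z'=y+c$, with $b\ne c$. Put $u=x+b$ and $u'=x+c$. By (8) and (11), $z=u+a$ and $z'=u'+a$. By Step 3, $u\not\sim z'$ and $u'\not\sim z$.

If $b\sim c$, then $u'\in A_{uz}$. Its matching partner lies in $A_{zu}\subseteq U_a$, so that partner is $z'$. Hence $z\sim z'$.

Conversely, suppose that $z\sim z'$. By (13) for the edge $uz$, we have $z'=w+a$ for some $w\sim u$. Lemma 3(a) gives $w=u'$. Thus $u\sim u'$, and $b\sim c$. This proves (P3) for $k+1$.

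For (P4), let $z\sim v$ in $S_{k+1}$, and write $z=y+b$. If $y\sim v$, we are done. Otherwise $v=w+b$ as in (13). Let $x$ be a common lower neighbour of $y$ and $w$. By (11), $x+b$ is adjacent to both $z$ and $v$.

**Step 8. Additivity.**

Let $y\in S_k$ and $z=y+b$. We first prove that, for every atom $c$,
$$\varphi_c(z)\le\varphi_c(y)+\langle b,c\rangle.\tag{14}$$
This is trivial if $\varphi_c(z)=0$.

*Case $\varphi_c(z)=2$.* Choose a lower neighbour $y'\in U_c$ of $z$. We may assume $y'\ne y$. By Lemma 3(c) or (P4), we can write $y=x+a$ and $y'=x+e$. Since $2=\varphi_c(x)+\langle c,e\rangle$, it suffices to show that
$$\langle c,e\rangle\le\langle c,a\rangle+\langle c,b\rangle.\tag{15}$$
If $y'\not\sim y$, then $e=b$ by Step 3, and (15) holds. If $y'\sim y$, then $e\sim a$ by (P3), and $e\sim b$ by (12). There are two possibilities.

- If $k=1$, then $c=y'=e$, and (15) holds.
- If $k\ge2$, then, since $a\perp b$, (P2) provides the vertex $a+b\in S_2$ with $\varphi(a+b)=\varphi(a)+\varphi(b)$. This vertex lies in $U_e$, so $e\to a+b$. Monotonicity of $\varphi_c$ gives (15).

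*Case $\varphi_c(z)=1$.* We first find a horizontal neighbour of $z$ in $U_c$. A geodesic from $c$ to $z$ has $k+1$ edges and rises $k$ levels. So it has exactly one horizontal edge, say from $v_0$ to $z_0$, and all its other edges go up. Then $v_0\in U_c$, and the geodesic continues as $z_0\to z_1\to\dots\to z_j=z$. No $z_i$ lies in $U_c$.

Suppose that $i<j$ and that $z_i$ has a horizontal neighbour $v_i\in U_c$. Then $v_i\not\sim z_{i+1}$, because $z_{i+1}\notin U_c$. The matching of the tight edge $z_iz_{i+1}$ therefore sends $v_i$ up to a horizontal neighbour $v_{i+1}\in U_c$ of $z_{i+1}$. By induction, $z$ has a horizontal neighbour $v\in U_c$.

If (14) fails, then $\varphi_c(y)=0$ and $b\perp c$. If $v\sim y$, then $v=y+c$, and Step 7 gives $b\sim c$, a contradiction. Otherwise $v=w+b$ as in (13). The first case, applied to the edge $wv$, gives $\varphi_c(w)=2$. This is impossible, because $wy$ is horizontal and $\varphi_c(y)=0$. So (14) holds.

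The right sides of (14) sum over $c$ to $K(k+1)$. On the other hand, (2) centred at $z$ and evaluated at $o$ gives
$$D-\sum_c\varphi_c(z)=\Delta d(z,\cdot)(o)\le D-K(k+1).$$
Hence (14) is an equality for every $c$. Together with Step 5, this proves (P2) for $k+1$ and completes the induction. ∎

**Proof of Theorem A, (i)⇔(ii).** Assume (i), and take $k>\operatorname{diam}G$. Every radial edge is tight, so $G$ is $D$-regular. Equation (7) holds on all of $V$, and it says that every neighbour of $o$ is sharp. In a regular graph every vertex is a peak, so the argument applies again at each neighbour. By connectedness, every vertex is sharp. The converse is trivial. ∎

## 4. The classification

The equivalence (ii)⇔(iii) is [M, Theorem 1.2]. For completeness we include a short proof. It combines the reflections of [M] with the classical idea of representing a graph in a root lattice; see [BCN, Chapter 3]. All graphs involved are regular, so we may take $\alpha=0$.

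**(ii)⇒(iii).** Section 3 applies with any base vertex. So every edge $xy$ is tight, and the edges between $A_{xy}$ and $A_{yx}$ form a single perfect matching $T_{xy}$. If $v=T_{xy}u$, then also $y=T_{uv}x$. We claim that
$$d(p,x)-d(p,y)=d(p,u)-d(p,v)\qquad\text{for all }p\in V.\tag{16}$$
Take $p$ as the base vertex. If $xy$ or $uv$ is radial, Lemma 1 gives (16). Otherwise both sides vanish.

Put $\omega_x=D/K-d(x,\cdot)\in\mathbb R^V$, and let $F$ be the span of these functions. Sharpness gives $\sum_x\omega_x=0$. Since $\omega_x(y)=\omega_y(x)$, the rule $(\omega_x,\eta)=\eta(x)$ defines a symmetric bilinear form on $F$. It satisfies
$$(\omega_x-\omega_y,\omega_x-\omega_y)=2d(x,y).$$
The set $\Phi=\{\omega_y-\omega_x:x\sim y\}$ spans $F$.

Take $\rho=\omega_a-\omega_o\in\Phi$, and use $o$ as the base vertex. Then $(\rho,\omega_x)=\varphi_a(x)-1\in\{0,\pm1\}$. By (8), (16) and induction on the level, $\omega_{x+a}=\omega_x+\rho$ for all $x\in W_a$.

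The map $x\mapsto x+a$ from $W_a$ to $U_a$ is injective by Lemma 3(a). It is bijective because $|U_a|-|W_a|=\sum_x(\rho,\omega_x)=0$. Hence the reflection $s_\rho(\eta)=\eta-(\rho,\eta)\rho$ permutes the $\omega_x$. It preserves the form, so it preserves $\Phi$.

It follows that $s_\rho$ also preserves the positive definite form $[\eta,\eta']=\sum_x(\eta,\omega_x)(\eta',\omega_x)$. Expanding $[s_\rho\eta,s_\rho\rho]=[\eta,\rho]$ gives
$$(\rho,\eta)=\frac{2[\rho,\eta]}{[\rho,\rho]}.$$
So the self-adjoint operator representing $(\cdot,\cdot)$ with respect to $[\cdot,\cdot]$ has a spanning set of eigenvectors with positive eigenvalues. Thus $(\cdot,\cdot)$ is positive definite.

Therefore $\Phi$ is a simply laced root system, and the $\omega_x$ form one Weyl group orbit. Their inner products with roots lie in $\{0,\pm1\}$, and $x\sim y$ exactly when $\omega_y-\omega_x$ is a root. Decomposing $\Phi$ into irreducible components expresses $G$ as a Cartesian product of graphs on orbits of nonzero minuscule weights.

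These orbits are listed in [B, Chapter VIII, §7.3]:

- the fundamental orbits of $A_{n-1}$;
- the vector and half-spin orbits of $D_n$;
- the 27-point orbits of $E_6$;
- the 56-point orbit of $E_7$.

They give the graphs in the table. An edge of such a graph lies in exactly $h-2$ triangles, so tightness gives $h=K$ for every factor.

**(iii)⇒(ii).** Each graph in the table has minimum non-normalized curvature $h$ [C+, Sections 4 and 6]. It is distance-regular, and its intersection numbers satisfy $b_i-c_i=b_0-hi$, so every vertex is sharp. In a Cartesian product of regular graphs, each edge keeps the non-normalized curvature it has in its factor [LLY]. Distances, degrees and Laplacians add over the factors. So every vertex of a graph in $\mathcal M$ is sharp, with $K=h$. This completes the proof of Theorem A. ∎

**Proof of Theorem B.** Return to the normalization of Section 1. A graph $G\in\mathcal M$ of degree $D$ has $K=hD^{-\alpha}$, so it attains (5) exactly when $h\operatorname{diam}G=2D$. Each graph in the table satisfies $h\cdot\text{diameter}\le2\cdot\text{degree}$, with equality precisely for the factors allowed in $\mathcal L$. Degrees and diameters add under products. Hence a graph in $\mathcal M$ attains (5) if and only if it lies in $\mathcal L$. Every vertex of such a graph is a peak.

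Now let $G$ be any graph attaining (5). By (4), every pole $x$ is sharp and satisfies $\operatorname{Deg}(x)=\max\operatorname{Deg}$. If $\alpha<1$, then $x$ has maximum degree and so is a peak. If $\alpha=1$, some pole is a peak by assumption. In both cases Theorem A gives $G\in\mathcal M$, and hence $G\in\mathcal L$. ∎

## 5. Proof of Theorem C

We modify the antitrees of [CS]. Deleting a subgraph of bounded degree from each layer removes the divisibility obstruction found there.

**Construction.** Let $\alpha=1$ and $L=2l\ge4$, and let $n$ be a large odd integer. Implied constants below depend only on $L$. Put $s_0=1$, $s_1=n$ and $r_0=0$. For $k=1,\dots,l-1$, define integers $r_k$ and $s_{k+1}$ by
$$s_k-2k\le r_k<s_k,\qquad r_k\equiv-2s_{k-1}\pmod{2k},$$
$$s_{k+1}=\frac{l\,(r_k+2s_{k-1})}{k}-r_k-s_{k-1}.$$
Put $r_l=s_l-1$, and extend symmetrically by $s_{L-k}=s_k$ and $r_{L-k}=r_k$. Then $r_1=s_1-1$. For $1\le k\le L-1$, we have $s_k=w_kn+O(1)$ with a constant $w_k>0$, and $r_k=s_k-O(1)$.

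Take disjoint layers $S_0,\dots,S_L$ with $|S_k|=s_k$. Put an $r_k$-regular graph on $S_k$; one exists because $r_k$ is even or equals $s_k-1$. Join consecutive layers completely.

A vertex of $S_k$ has degree $D_k=s_{k-1}+r_k+s_{k+1}$, where $s_{-1}=s_{L+1}=0$. The graph is irregular and has diameter $L$. Let $f$ be the layer index. The recursion and the symmetry give $\Delta f=1-2f/L$. By (5), it remains to prove $\kappa\ge2/L$ on every edge.

**Horizontal edges.** The two ends have the same degree, of order $n$, and share all but $O(1)$ of their neighbours. Hence $\kappa\ge1-O(1/n)>2/L$.

**Radial edges.** Let $x\in S_k$ and $y\in S_{k+1}$. Let $g$ be 1-Lipschitz with $g(x)=k$ and $g(y)=k+1$. Then $u=f-g$ vanishes at $x$ and $y$, and is nondecreasing along upward edges. Moreover,
$$\Delta g(x)-\Delta g(y)=\frac2L+\Delta u(y)-\Delta u(x).$$

Write $u=u_++u_-$, where $u_+=u\,1_{\{f>k\}}$. It suffices to prove $\Delta u_+(y)\ge\Delta u_+(x)$ for every $k$. Indeed, reversing the order of the layers and replacing $u$ by $-u$ then gives the same inequality for $u_-$.

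If $k=L-1$, then $u_+=0$. Otherwise let $\mu=\max_{S_{k+1}}u$. We have $0\le u\le\mu$ on $S_{k+1}$, and $u\ge\mu$ on $S_{k+2}$. Therefore
$$\Delta u_+(y)-\Delta u_+(x)\ge\frac{\mu}{D_{k+1}}\left[s_{k+2}-\frac{r_{k+1}}{D_k}\max(D_{k+1}-D_k,0)-(s_{k+1}-1-r_{k+1})\frac{D_{k+1}}{D_k}\right].$$
The bracket is nonnegative for large $n$, as follows.

- If $k=0$, the third term vanishes. Also $r_1<D_0$ and $D_1-D_0=s_2$.
- If $k=L-2$, the third term vanishes. So does the second, because $D_{L-2}-D_{L-1}=D_2-D_1=s_3-O(1)>0$.
- If $1\le k\le L-3$, the third term is $O(1)$, and $D_{k+1}-D_k\le s_{k+2}+O(1)$. The ratio $r_{k+1}/D_k$ tends to a limit less than 1, while $s_{k+2}\to\infty$.

Thus $K=2/L$ for all sufficiently large odd $n$. ∎

## References

[B] N. Bourbaki, *Lie Groups and Lie Algebras, Chapters 7–9*, Springer, 2005.

[BCN] A. E. Brouwer, A. M. Cohen, A. Neumaier, *Distance-Regular Graphs*, Springer, 1989.

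[C+] D. Cushing, S. Kamtue, J. Koolen, S. Liu, F. Münch, N. Peyerimhoff, *Rigidity of the Bonnet–Myers inequality for graphs with respect to Ollivier Ricci curvature*, Adv. Math. 369 (2020), 107188. Numbering follows arXiv:1807.02384.

[CS] D. Cushing, A. J. Stone, *A note on non-regular Bonnet–Myers sharp graphs*, arXiv:2405.04703.

[K] S. Kamtue, *Bonnet–Myers sharp graphs of diameter three*, arXiv:2005.06704.

[KL] S. Kamtue, S. Liu, *Regular Bonnet–Myers sharp graphs are self-centered*, arXiv:2612.15186.

[LL] Y. Li, L. Lu, *Ricci curvature formula: applications to Bonnet–Myers sharp irregular graphs*, arXiv:2409.15667.

[LLY] Y. Lin, L. Lu, S.-T. Yau, *Ricci curvature of graphs*, Tohoku Math. J. 63 (2011), 605–627.

[M] F. Münch, *Reflective graphs, Ollivier curvature, effective diameter, and rigidity*, arXiv:2205.15857.

[MW] F. Münch, R. K. Wojciechowski, *Ollivier Ricci curvature for general graph Laplacians: heat equation, Laplacian comparison, non-explosion and diameter bounds*, Adv. Math. 356 (2019), 106759.

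[O] Y. Ollivier, *Ricci curvature of Markov chains on metric spaces*, J. Funct. Anal. 256 (2009), 810–864.
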